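\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Homdg}{\underline{Hom}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\QFun}{\mathsf{D}^{\mathrm{qf}}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{variant*}{Variant}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
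\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{An elementary construction of the derivator of a dg-category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genovese and Sava proved that the quasi-functors with values in a homotopically complete and cocomplete dg-category form a strong stable derivator. We give a short, elementary proof over any commutative ring. The axioms follow from an objectwise duality and from adjunctions between ordinary diagram categories in which both functors preserve quasi-isomorphisms. The same argument covers pretriangulated dg-categories and finite direct diagrams.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{triangulated category} has cones but no cone functor, and it remembers too little about diagrams to support a theory of homotopy limits. One therefore works with enhancements. A \emph{pretriangulated dg-category} \cite{BoKa} records a complex of morphisms between any two objects. A \emph{stable derivator} (see \cite{Gr}) records, for each small category $I$, a category of coherent diagrams of shape $I$.

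Genovese and Sava \cite{GS} showed how to pass from the first kind of enhancement to the second. Write $\kk[I]$ for the linearization of $I$ over the base ring $\kk$, and $\QFun(\kk[I],\cA)$ for the category of quasi-functors from $\kk[I]$ to a dg-category $\cA$. The purpose of this note is to give a simpler proof of their result:

\begin{theorem*}[see Theorem \ref{thm:main}]
If the dg-category $\cA$ is homotopically complete and cocomplete, then
\[
I\mapsto \QFun(\kk[I],\cA)
\]
is a strong and stable derivator.
\end{theorem*}

Our main tool is the observation that \emph{an adjunction in which both functors preserve quasi-isomorphisms is also an adjunction between the derived categories} (Lemma \ref{lem:descent}). Every adjunction the proof needs can be brought into this form. Ordinary right Kan extension does not preserve quasi-isomorphisms, but we do not have to derive it: we replace the restriction functor by a quasi-isomorphic one whose right adjoint does preserve them. This replacement depends only on the index categories. Left Kan extensions come from a duality, which we construct on single dg-modules and apply objectwise. Strongness then follows from one short exact sequence, and stability from the two adjoints of the mapping cone. The argument also yields the finite version of the theorem, again due to \cite{GS}:

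\begin{variant*}[see Theorem \ref{thm:finite}]
If $\cA$ is a nonempty pretriangulated dg-category, the same formula defines a strong and stable derivator on finite direct categories.
\end{variant*}

Let us compare this with the existing approaches. In \cite{GS}, Kan extensions are treated using the derived tensor-hom adjunction, a resolution of $\cA$ itself, and h-injective resolutions of bimodules. Strongness is deduced from To\"en's internal Hom \cite{To} and its description by $A_\infty$-functors \cite{COS}. Stability is deduced from the loop functor criterion \cite[Theorem 7.1]{GPS}. None of these is used here. One could also start from Cisinski's theorems, which attach derivators to model categories and to derivable categories \cite{Ci03,Ci10}, or from the dg-nerve and $\infty$-categorical Kan extensions. Each of these routes rests on a substantial general theorem, and still requires an argument to reach quasi-functors. We use no existence theorem or stability criterion for derivators. From dg-category theory we need only the basic facts recalled in \S\ref{sub:basics}.

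Several ingredients are borrowed. From \cite{GS} we keep the weighted limit formula for right Kan extensions, the plan of obtaining left Kan extensions by duality, and the direct sum adjoint used for (Der4). The duality is a form of Isbell duality, developed for quasi-functors by Genovese \cite[\S 5]{Ge}. Lemma \ref{lem:descent} is folklore, and Rodr\'iguez Gonz\'alez \cite{RG} bases her theory of realizable homotopy colimits on a more general form of it. Resolving a weight or a bimodule rather than the diagram is a classical device \cite{BK}, \cite[\S 6]{Ke94}, and so is detecting bicartesian squares by their total complex. For Grothendieck categories with enough projectives, a construction of the derivator without model structures is given in \cite{AAJ}. Our contribution is to arrange the proof so that these elementary ingredients suffice.

\begin{remark*}
The base ring $\kk$ is any commutative ring, and differentials have degree $+1$. Index categories and weights are small with respect to a fixed universe. Dg-categories and their dg-modules are taken in a larger one.
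\end{remark*}

\section{Derivators}

We recall the definitions, following \cite{Gr}. A \emph{prederivator} is a $2$-functor $\cD\colon\mathsf{Cat}^{\op}\to\mathsf{CAT}$. We write $u^*$ and $\alpha^*$ for the images of a functor $u$ and of a natural transformation $\alpha$. The \emph{opposite} prederivator is $\cD^{\op}(I)=\cD(I^{\op})^{\op}$. We denote by $e$ the terminal category and by $[1]$ the poset $0<1$, and we identify objects of $J$ with functors $e\to J$.

For $u\colon I\to J$ and $j\in J$, let $j/u$ be the category of pairs $(i,f\colon j\to u(i))$. It comes with projections $q\colon j/u\to I$ and $\pi\colon j/u\to e$, and with the transformation $\beta\colon j\pi\to uq$ given by $\beta_{(i,f)}=f$. Suppose that $u^*$ and $\pi^*$ have right adjoints $u_*$ and $\pi_*$. The \emph{base change morphism} $\beta_*\colon j^*u_*\to\pi_*q^*$ is the adjoint of
\begin{equation}\label{eq:bc}
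\pi^*j^*u_*\xrightarrow{\ \beta^*\ }q^*u^*u_*\xrightarrow{\ q^*\epsilon\ }q^*,
\end{equation}
where $\epsilon$ is the counit.

\begin{definition}
A prederivator $\cD$ is a \emph{derivator} if the following hold.
\begin{itemize}
\item[(Der1)] Restriction gives an equivalence $\cD(\coprod_sI_s)\to\prod_s\cD(I_s)$ for every small family $(I_s)$.
\item[(Der2)] A morphism $f$ in $\cD(I)$ is invertible as soon as $i^*f$ is invertible for all $i\in I$.
\item[(Der3)] Every $u^*$ has a right adjoint $u_*$ and a left adjoint $u_!$.
\item[(Der4)] All base change morphisms of $\cD$ and of $\cD^{\op}$ are invertible.
\end{itemize}
It is \emph{strong} if moreover:
\begin{itemize}
\item[(Der5)] The canonical functor $\cD(I\times[1])\to\cD(I)^{[1]}$ is full and essentially surjective for all $I$.
\end{itemize}
\end{definition}

The base change morphisms of $\cD^{\op}$ are the usual ones for left Kan extensions in $\cD$, since $(u/j)^{\op}=j/u^{\op}$.

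Let $\square=[1]\times[1]$. Let $v$ and $w$ be the inclusions into $I\times\square$ of the full subcategories obtained by omitting $I\times\{(0,0)\}$ and $I\times\{(1,1)\}$, respectively. An object of $\cD(I\times\square)$ is \emph{cartesian} if it is isomorphic to some $v_*Z$, and \emph{cocartesian} if it is isomorphic to some $w_!Z$.

\begin{definition}
A derivator $\cD$ is \emph{stable} if $\cD(e)$ has a zero object and, for all $I$, the cartesian and the cocartesian objects of $\cD(I\times\square)$ are the same.
\end{definition}

\section{Dg-modules and quasi-functors}

\subsection{Basics}\label{sub:basics}

Let $\cB$ be a dg-category. We write $\sC(\cB)$ for the ordinary category of right dg-modules and closed degree $0$ morphisms, $\Homdg_{\cB}$ for complexes of morphisms, and $h_B=\cB(-,B)$. The derived category $\sD(\cB)$ is the localization of $\sC(\cB)$ at the quasi-isomorphisms. A module $P$ is \emph{h-projective} if $\Homdg_{\cB}(P,-)$ preserves quasi-isomorphisms. We use the following standard facts; see \cite[\S\S 3--4]{Ke94} and \cite[\S 3]{Ke06}.

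\begin{itemize}
\item[(F1)] The category $\sD(\cB)$ is triangulated. Short exact sequences of modules give distinguished triangles, and direct sums of modules are coproducts in $\sD(\cB)$.
\item[(F2)] Every morphism of $\sD(\cB)$ has the form $gs^{-1}$, with $g,s$ in $\sC(\cB)$ and $s$ a quasi-isomorphism. It is invertible if and only if it is invertible on cohomology.
\item[(F3)] Morphisms in $\sD(\cB)$ out of an h-projective module are homotopy classes of morphisms in $\sC(\cB)$. In particular, a quasi-isomorphism between h-projective modules is a homotopy equivalence.
\item[(F4)] The union of a chain $0=P_0\subseteq P_1\subseteq\cdots$ is h-projective if each $P_{n+1}/P_n$ is a direct sum of shifted representables.
\end{itemize}

A module is \emph{quasi-representable} if it is isomorphic in $\sD(\cB)$ to some $h_B$. A nonempty $\cB$ is \emph{pretriangulated} if these modules form a triangulated subcategory of $\sD(\cB)$. We also recall the usual small object argument.

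\begin{lemma}\label{lem:Q}
There are a functor $Q\colon\sC(\cB)\to\sC(\cB)$ with h-projective values and a natural quasi-isomorphism $\rho\colon QM\to M$.
\end{lemma}

\begin{proof}
Put $Q_0M=0$. Given $\rho\colon Q_nM\to M$, consider all $B\in\cB$, $r\in\mathbb Z$ and $(x,m)\in (Q_nM)(B)^{r+1}\times M(B)^r$ with $dx=0$ and $\rho x=dm$. Form $Q_{n+1}M$ by freely adjoining, for each of these, a generator $t$ of degree $r$ at $B$ with $dt=x$ and $\rho t=m$. The union $QM$ is functorial in $M$, and h-projective by (F4). The pairs $(0,m)$ make $\rho$ surjective on cohomology. It is injective on cohomology because every cocycle lies in some $Q_nM$.
\end{proof}

\subsection{Quasi-functors}

Fix a dg-category $\cA$ and put $\sC=\sC(\cA)$. A $\kk[I]$-$\cA$-dg-bimodule is the same thing as an ordinary functor $I\to\sC$. In other words, $\sC^I=\sC(\cA\otimes\kk[I]^{\op})$, and quasi-isomorphisms are defined objectwise. We put
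\[
\cE_{\cA}(I)=\sD(\cA\otimes\kk[I]^{\op}),
\]
and write $[X,Y]$ for the group of morphisms in this category.

\begin{definition}
A \emph{quasi-functor} $\kk[I]\to\cA$ is a diagram $X\in\sC^I$ such that every $X_i$ is quasi-representable. Quasi-functors span the full subcategory
\[
\cD_{\cA}(I)=\QFun(\kk[I],\cA)\subseteq\cE_{\cA}(I).
\]
\end{definition}

Call a covariant or contravariant functor between categories of dg-modules \emph{homotopical} if it preserves quasi-isomorphisms. It need not be additive.

\begin{lemma}\label{lem:descent}
Homotopical functors, and natural transformations between them, descend to derived categories, compatibly with all compositions. In particular, an adjunction $L\dashv R$ between homotopical functors descends to an adjunction
\[
[LX,Y]\cong[X,RY]
\]
with the same unit and counit.
\end{lemma}

\begin{proof}
Functors descend uniquely by the universal property of localization. A transformation that is natural with respect to a morphism is also natural with respect to its inverse. The triangle identities are equations, so they remain true.
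\end{proof}

Restriction functors are homotopical and preserve quasi-functors. Hence $\cE_{\cA}$ and $\cD_{\cA}$ are prederivators. When $u^*\colon\sC^J\to\sC^I$ has a homotopical left adjoint, we denote it by $u_\sharp$. As for any adjunction, the map induced by the counit,
\begin{equation}\label{eq:counit}
[X,Y]\longrightarrow[u_\sharp u^*X,Y]\cong[u^*X,u^*Y],
\end{equation}
is $f\mapsto u^*f$. Note that $u_\sharp$ need not preserve quasi-functors, because the Yoneda embedding does not preserve infinite coproducts. For the same reason, left Kan extensions in $\cD_{\cA}$ cannot in general be computed in $\cE_{\cA}$. We shall obtain them by duality.

\subsection{Opposite quasi-functors}

For $M\in\sC(\cA)$, define $M^\vee\in\sC(\cA^{\op})$ by
\[
M^\vee(A)=\Homdg_{\cA}(M,h_A),
\]
and use the same notation with $\cA$ and $\cA^{\op}$ exchanged. This is a contravariant dg-functor, so it preserves homotopies. By the Yoneda lemma, $h_A^\vee\cong\cA(A,-)$, and the natural evaluation map $M\to M^{\vee\vee}$ is an isomorphism for $M=h_A$.

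Put $\Delta M=(QM)^\vee$. By (F3), $\Delta$ is homotopical. Applying it objectwise to $X\in\sC(\cA)^I$ gives $\Delta X\in\sC(\cA^{\op})^{I^{\op}}$. If $X$ is a quasi-functor, then $\Delta X$ is its \emph{opposite} in the sense of \cite[\S 3.3]{GS}, because $QX\to X$ is an objectwise h-projective resolution.

\begin{proposition}\label{prop:duality}
The functor $\Delta$ induces equivalences
\[
\cD_{\cA}(I)^{\op}\to\cD_{\cA^{\op}}(I^{\op})
\]
which commute strictly with all $u^*$ and $\alpha^*$. Thus $\cD_{\cA}^{\op}$ and $\cD_{\cA^{\op}}$ are equivalent prederivators.
\end{proposition}

\begin{proof}
Consider the natural morphisms
\begin{equation}\label{eq:zigzag}
M\xleftarrow{\ \rho\ }QM\longrightarrow(QM)^{\vee\vee}=(\Delta M)^\vee\xrightarrow{\ \rho^\vee\ }(Q\Delta M)^\vee=\Delta\Delta M.
\end{equation}
Suppose that $M$ is quasi-representable. By (F3), $QM$ is homotopy equivalent to some $h_A$. So the evaluation map in \eqref{eq:zigzag} is a homotopy equivalence, and $\Delta M$ is homotopy equivalent to $\cA(A,-)$. In particular $\Delta M$ is quasi-representable and h-projective. Therefore $\rho\colon Q\Delta M\to\Delta M$ is a homotopy equivalence, and so is $\rho^\vee$.

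Applying this objectwise, we see that $\Delta$ preserves quasi-functors. By Lemma \ref{lem:descent}, \eqref{eq:zigzag} gives a natural isomorphism $1\cong\Delta\Delta$ on $\cD_{\cA}(I)$. The same holds for $\cA^{\op}$, so $\Delta$ is an equivalence. Any functor applied objectwise commutes with $u^*$ and $\alpha^*$.
\end{proof}

\section{Homotopy limits and homotopy Kan extensions}

\subsection{Weighted homotopy limits}

A \emph{weight} on $I$ is a left $\kk[I]$-dg-module $W$. Choose an h-projective resolution $P\to W$. For $X\in\sC^I$, let
\[
\holim^WX=\Homdg_{\kk[I]}(P,X)\in\sC
\]
be the module $A\mapsto\Homdg_{\kk[I]}(P,X(A))$. Up to homotopy equivalence it does not depend on $P$. It is homotopical in $X$, since $P$ is h-projective.

\begin{definition}[cf.\ {\cite[\S\S 4.1--4.2]{GS}}, see also \cite{Im}]\label{def:complete}
The dg-category $\cA$ is \emph{homotopically complete} if $\holim^WX$ is quasi-representable for all $I$, all $X\in\cD_{\cA}(I)$ and all weights $W$ on $I$. It is \emph{homotopically cocomplete} if the $\cA^{\op}$-module $\holim^W\Delta X$ is quasi-representable for all $I$, all $X\in\cD_{\cA}(I)$ and all weights $W$ on $I^{\op}$.
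\end{definition}

In \cite{GS} these conditions are imposed for every small dg-category in place of $\kk[I]$, so the hypothesis made there implies ours. There $\cA$ is also tacitly replaced by a resolution with h-projective hom-complexes. Our argument applies to any dg-category, and in particular to such a resolution.

\begin{lemma}\label{lem:pretr}
If $\cA$ is homotopically complete, it is pretriangulated. If $\cA$ is homotopically cocomplete, then $\cA^{\op}$ is homotopically complete.
\end{lemma}

\begin{proof}
The empty diagram has homotopy limit $0$. On $I=e$, the weight $\kk[-n]$ gives the shift $X[n]$. On $I=[1]$, the weight $(\kk\to0)$ has the projective resolution $\kk[I](1,-)\to\kk[I](0,-)$, and so gives $\cone(X_0\to X_1)[-1]$. Together with (F2), this proves the first claim. The second holds because $\Delta$ is essentially surjective, by Proposition \ref{prop:duality}.
\end{proof}

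\subsection{Homotopy Kan extensions}

In this subsection $\cA$ is an arbitrary dg-category.

\begin{proposition}\label{prop:kan}
For every $u\colon I\to J$, the functor $u^*\colon\cE_{\cA}(J)\to\cE_{\cA}(I)$ has a right adjoint $u_*$, with
\[
(u_*X)_j=\holim^{\kk[J](j,u(-))}X.
\]
\end{proposition}

\begin{proof}
In the abelian category of functors $J^{\op}\times I\to\Mod(\kk)$, choose a resolution
\[
P\to\kk[J](-,u(-))
\]
by direct sums of the projective generators $\kk[J](-,j')\otimes\kk[I](i',-)$. The hom-modules of $\kk[I]$ and $\kk[J]$ are free, so fixing either variable leaves a resolution by direct sums of representables in the other. Consider the ordinary tensor-hom adjunction $L\colon\sC^J\rightleftarrows\sC^I\colon R$, where
\[
(LY)_i=P(-,i)\otimes_{\kk[J]}Y,\qquad (RX)_j=\Homdg_{\kk[I]}(P(j,-),X).
\]

By (F4), $P(j,-)$ is an h-projective resolution of $\kk[J](j,u(-))$. So $R$ is homotopical and has the stated values. Next, $P(-,i)\to\kk[J](-,u(i))$ is a projective resolution of a projective object, hence a homotopy equivalence. Tensoring with $Y$ gives a homotopy equivalence $(LY)_i\to Y_{u(i)}$. The augmentation of $P$ therefore induces a natural quasi-isomorphism $L\to u^*$, and $L$ is homotopical too. By Lemma \ref{lem:descent}, $u^*\cong L\dashv R$ on derived categories.
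\end{proof}

\begin{proposition}\label{prop:bc}
All base change morphisms $\beta_*\colon j^*u_*\to\pi_*q^*$ of $\cE_{\cA}$ are invertible.
\end{proposition}

\begin{proof}
On ordinary diagrams, $j^*$ and $q^*$ have the left adjoints
\[
(j_\sharp M)_{j'}=\bigoplus_{f\colon j\to j'}M,\qquad (q_\sharp Z)_i=\bigoplus_{f\colon j\to u(i)}Z_{(i,f)}.
\]
Both are homotopical, and the formulas show that $u^*j_\sharp=q_\sharp\pi^*$. For $M\in\cE_{\cA}(e)$ and $X\in\cE_{\cA}(I)$, Lemma \ref{lem:descent} now gives bijections
\[
[M,j^*u_*X]\cong[u^*j_\sharp M,X]=[q_\sharp\pi^*M,X]\cong[\pi^*M,q^*X]\cong[M,\pi_*q^*X].
\]

It remains to check that their composite is induced by $\beta_*$. Let $\eta\colon M\to j^*j_\sharp M$ be the unit. The unit $\pi^*M\to q^*q_\sharp\pi^*M$ equals $\beta^*\circ\pi^*\eta$, since at $(i,f)$ both are the inclusion of the summand indexed by $f$. Let $a\colon M\to j^*u_*X$ have adjoint $a'\colon j_\sharp M\to u_*X$, so that $a=j^*a'\circ\eta$. By naturality of $\beta^*$, the image of $a$ in $[\pi^*M,q^*X]$ is
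\[
q^*(\epsilon\circ u^*a')\circ\beta^*\circ\pi^*\eta=q^*\epsilon\circ\beta^*\circ\pi^*a.
\]
By \eqref{eq:bc}, this is the adjoint of $\beta_*\circ a$.
\end{proof}

\section{The derivator of quasi-functors}

\subsection{The main result}

\begin{theorem}[{\cite[\S 5.1]{GS}}]\label{thm:main}
Let $\cA$ be a homotopically complete and cocomplete dg-category. Then
\[
\cD_{\cA}\colon\mathsf{Cat}^{\op}\to\mathsf{CAT},\qquad I\mapsto\QFun(\kk[I],\cA),
\]
is a strong and stable derivator.
\end{theorem}

\subsection{The proof of Theorem \ref{thm:main}}\label{sub:proof}

\subsubsection{Der1 and Der2}

Let $\iota_s\colon I_s\to\coprod_sI_s$ be the inclusions. The functor in (Der1) is bijective on objects. Extension by zero is a homotopical left adjoint $(\iota_s)_\sharp$ of $\iota_s^*$, and $X=\bigoplus_s(\iota_s)_\sharp\iota_s^*X$. By (F1) and \eqref{eq:counit}, restriction is a bijection
\[
[X,Y]\to\prod_s[\iota_s^*X,\iota_s^*Y].
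\]
This proves (Der1). Axiom (Der2) follows from (F2), since cohomology is computed objectwise.

\subsubsection{Der3 and Der4}

As $\cA$ is homotopically complete, the functors $u_*$ of Proposition \ref{prop:kan} preserve quasi-functors. So the adjunctions $u^*\dashv u_*$ restrict to the full subcategories $\cD_{\cA}(I)$, with the same units and counits. The base change morphisms are then also the same, and they are invertible by Proposition \ref{prop:bc}.

By Lemma \ref{lem:pretr}, this applies to $\cA^{\op}$ as well. Existence of right adjoints and invertibility of base change morphisms are invariant under equivalence of prederivators. By Proposition \ref{prop:duality} they hold for $\cD_{\cA}^{\op}$, which is the other half of (Der3) and (Der4).

\subsubsection{Der5 (strongness)}

View objects of $\sC^{I\times[1]}$ as arrows $X=(x\colon X_0\to X_1)$ of $\sC^I$. By (F2), a morphism of $\cD_{\cA}(I)$ has the form $gs^{-1}$. It is isomorphic in $\cD_{\cA}(I)^{[1]}$ to $g$, which is an object of $\cD_{\cA}(I\times[1])$. This proves essential surjectivity.

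The functors $X\mapsto X_0$ and $X\mapsto X_1$ have the homotopical left adjoints $0_\sharp M=(M\xrightarrow{1}M)$ and $1_\sharp M=(0\to M)$. The two counits fit into a short exact sequence
\[
0\longrightarrow 1_\sharp X_0\longrightarrow 0_\sharp X_0\oplus1_\sharp X_1\longrightarrow X\longrightarrow0,
\]
whose first map is $(1,-x)\colon X_0\to X_0\oplus X_1$ at the vertex $1$. For $Y=(y\colon Y_0\to Y_1)$, applying $[-,Y]$ gives an exact sequence
\[
[X,Y]\longrightarrow[X_0,Y_0]\oplus[X_1,Y_1]\longrightarrow[X_0,Y_1].
\]
The first map is $f\mapsto(f_0,f_1)$, by \eqref{eq:counit}. The second is $(a,b)\mapsto ya-bx$, because every $\varphi\in[0_\sharp X_0,Y]$ satisfies $\varphi_1=y\varphi_0$. Its kernel is the set of morphisms from $x$ to $y$ in $\cE_{\cA}(I)^{[1]}$. This proves fullness.

\subsubsection{Stability}

View $X\in\sC^{I\times\square}$ as an arrow of $\sC^{I\times[1]}$. Its cone is an arrow of $\sC^I$, whose cone we call $\Tot X\in\sC^I$. For $M\in\sC^I$, let $S_0M$ and $S_1M$ be the squares with $M$ at $(0,0)$ and at $(1,1)$ respectively, and zero elsewhere.

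\begin{lemma}\label{lem:tot}
There are isomorphisms
\[
[S_0M,X]\cong[M,(\Tot X)[-2]],\qquad [X,S_1M]\cong[\Tot X,M].
\]
\end{lemma}

\begin{proof}
Let $Z=(z\colon Z_0\to Z_1)$ be an arrow of $\sC^I$. A morphism $M\to\cone(z)[-1]$ consists of a morphism $a\colon M\to Z_0$ and a null-homotopy of $za$. This is the same as a morphism of arrows $(M\to\cone(1_M))\to Z$. Likewise, a morphism $\cone(z)\to M$ is the same as a morphism of arrows $Z\to(\cone(1_M)[-1]\to M)$.

These are adjunctions between homotopical functors. Since $\cone(1_M)$ is acyclic, Lemma \ref{lem:descent} gives
\[
[(M\to0),Z]\cong[M,\cone(z)[-1]],\qquad[Z,(0\to M)]\cong[\cone(z),M].
\]
Apply each formula twice, the first time with $I\times[1]$ in place of $I$.
\end{proof}

By Lemma \ref{lem:pretr}, $\cA$ is pretriangulated. So $\cD_{\cA}(e)$ contains the zero module, and shifts and $\Tot$ preserve quasi-functors. The next proposition completes the proof of Theorem \ref{thm:main}.

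\begin{proposition}
For $X\in\cD_{\cA}(I\times\square)$, the following are equivalent: $X$ is cartesian; $\Tot X$ is acyclic; $X$ is cocartesian.
\end{proposition}

\begin{proof}
Let $M\in\cD_{\cA}(I)$. If $X\cong v_*Z$, then $[S_0M,X]\cong[v^*S_0M,Z]=0$. If $X\cong w_!Z$, then $[X,S_1M]\cong[Z,w^*S_1M]=0$. Take $M=(\Tot X)[-2]$ in the first case and $M=\Tot X$ in the second. Lemma \ref{lem:tot} gives $[M,M]=0$, so $\Tot X$ is acyclic.

Conversely, suppose that $\Tot X$ is acyclic. Then $[S_0M,X]=0=[X,S_1M]$ for all $M$. Extension by zero gives a homotopical left adjoint $v_\sharp$ of $v^*$ and a homotopical right adjoint $w_\flat$ of $w^*$. For every $Y\in\cD_{\cA}(I\times\square)$, the counit and the unit fit into short exact sequences
\begin{gather*}
0\to v_\sharp v^*Y\to Y\to S_0(Y_{(0,0)})\to0,\\
0\to S_1(Y_{(1,1)})\to Y\to w_\flat w^*Y\to0.
\end{gather*}
Apply $[-,X]$ to the first and $[X,-]$ to the second. By \eqref{eq:counit} and its dual, the long exact sequences show that the restriction maps
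\[
[Y,X]\to[v^*Y,v^*X],\qquad[X,Y]\to[w^*X,w^*Y]
\]
are bijective. The Yoneda lemma in $\cD_{\cA}(I\times\square)$ gives $X\cong v_*v^*X$ and $X\cong w_!w^*X$.
\end{proof}

\subsection{Pretriangulated dg-categories and finite direct diagrams}

A finite category is \emph{direct} if its objects can be given integer degrees which every non-identity morphism strictly increases. Such categories form a full sub-$2$-category $\mathsf{FinDir}$ of $\mathsf{Cat}$, closed under opposites, finite products, finite coproducts and the construction $j/u$. A derivator on $\mathsf{FinDir}$ is defined by the same axioms, with finite families in (Der1).

\begin{theorem}[{\cite[\S 5.3]{GS}}]\label{thm:finite}
Let $\cA$ be a nonempty pretriangulated dg-category. Then the restriction of $\cD_{\cA}$ to $\mathsf{FinDir}$ is a strong and stable derivator.
\end{theorem}

\begin{proof}
In \S\ref{sub:proof}, the hypothesis was used only to know that $\cA$ is pretriangulated and that the functors $u_*$, for $\cA$ and for $\cA^{\op}$, preserve quasi-functors. The opposite of a pretriangulated dg-category is pretriangulated, since $(-)^\vee$ takes shifts and cones of representables to shifts and shifted cones. By Proposition \ref{prop:bc}, it is therefore enough to show that $\pi_*X$ is quasi-representable for $\pi\colon K\to e$ with $K$ finite direct and $X\in\cD_{\cA}(K)$. By Proposition \ref{prop:kan}, $\pi_*X$ is the homotopy limit with constant weight $\kk$.

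For $i\in K$, let $P(i)$ be the normalized chain complex of the nerve of $K/i$, with coefficients in $\kk$. As $K/i$ has a terminal object, $P$ is a resolution of the constant weight. Its terms are
\[
P^{-n}=\bigoplus_{i_0\to\dots\to i_n}\kk[K](i_n,-),
\]
where the sum runs over the chains of $n$ non-identity morphisms. Since $K$ is finite direct, there are finitely many such chains altogether. So $\pi_*X\cong\Homdg_{\kk[K]}(P,X)$ has a finite filtration with subquotients of the form $X_{i_n}[-n]$. It is quasi-representable because $\cA$ is pretriangulated.
\end{proof}

\end{document}
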